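\documentclass[12pt,a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\def\vv{{\underline{v}}}
\def\tt{{\underline{t}}}
\def\mm{{\underline{m}}}
\def\ua{{\underline{a}}}
\def\ub{{\underline{b}}}
\def\ee{{\underline{e}}}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\OO{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{example}
{\smallskip\noindent{\bf Example\/}.}{\smallskip\par}
\newenvironment{examples}
{\smallskip\noindent{\bf Examples\/}.}{\smallskip\par}

\title{Poincar\'e series of plane valuations\\ under a blowing-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Campillo, Delgado, Gusein-Zade and Hernando wrote the Poincar\'e
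series of an arbitrary finite collection of valuations on
$\OO_{\C^2,0}$ centred at the origin as a product over the components
of a resolution. They also showed that, in the absence of (formal or
analytic) curve valuations of rank one, the series determines the
dual graph of the minimal resolution. We deduce both theorems from
one identity, which describes the effect of a single blowing-up on
the Poincar\'e series. The identity is proved by counting binary
forms with prescribed linear factors.
\end{abstract}

A product formula for the Poincar\'e series of several plane
valuations was found in \cite{duke} for curve valuations, in
\cite{divisorial} for divisorial ones, and in \cite{CDGH} in general.
The proof in \cite{CDGH} follows \cite{Int}. The series is written as
an integral with respect to the Euler characteristic over the
projectivized space of germs. This integral is transferred, by a map
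with affine fibres, to a space of divisors on the exceptional curve,
and is evaluated through the Euler characteristics of symmetric
powers. For divisorial valuations there are also a cohomological
approach (\cite{CHR}, \cite{nemethi}) and a reduction to the case of
curves (\cite{DGN}). The second theorem of \cite{CDGH} says that the
series determines the minimal resolution. It is reduced there, type
by type, to the divisorial case settled in \cite{FAOM}.

Here both theorems are derived from a formula for one blowing-up
(Proposition~\ref{blow}), which is proved by a count of dimensions
and does not depend on the types of the valuations. Iterating it
gives the product. Reading its lowest terms gives back the
resolution, one point at a time. We use no integration, no cohomology
and no previously known case of either theorem. Besides basic local
algebra (the Weierstrass preparation theorem, Krull's intersection
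theorem, flatness of completion), we need only the classical list of
plane valuations, which already enters the statements.

Following values through one blowing-up is an idea of Ap\'ery
\cite{apery}, who did so for the semigroup of a branch; see
\cite{DDGMM} for the semigroup of a curve with several branches. The
description of an ideal by the common factor of its initial forms
comes from Zariski's theory of contracted ideals
\cite[Appendix~5]{ZS}. The reduction of the second theorem to one and
two valuations by a projection formula is taken from \cite{FAOM}. A
different recursion for the Poincar\'e series of a curve, modelled on
cabling, can be found in \cite{AM}.

\section{Poincar\'e series of a multi-index filtration}

Let $\OO=\OO_{\C^2,0}$ and let $\m$ be its maximal ideal. By a
valuation we mean a map $v$ from $\OO$ to the non-negative part of an
ordered abelian group, completed by $+\infty$, such that
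$v(gg')=v(g)+v(g')$, $v(g+g')\ge\min\{v(g),v(g')\}$ and $v(\C^*)=0$.
Non-zero germs may have the value $+\infty$. All valuations are
centred at the origin: $v(\m):=\min_{g\in\m}v(g)$ is positive and
finite. As $\OO$ is noetherian, the semigroup of finite values of $v$
is well ordered. Hence each of its elements is a sum of non-zero
elements in only finitely many ways.

Let $v_i$, $i\in I_0=\{1,\ldots,s\}$, $s\ge1$, be valuations with
groups $G_i$ and semigroups $S_i$. We order $G=\prod G_i$ and
$S=\prod S_i$ componentwise and put
$$
\vv(g)=(v_1(g),\ldots,v_s(g)),\qquad
\ee=(e_1,\ldots,e_s)=(v_1(\m),\ldots,v_s(\m)).
$$
Formal integer combinations of the monomials
$\tt^{\,\ua}=t_1^{a_1}\cdots t_s^{a_s}$, $\ua\in S$, form a ring
$\Z[[S]]$. An infinite product of integer powers of binomials
$1-\tt^{\,\mm}$, $\mm\ne0$, makes sense in it if each $\mm$ occurs
finitely many times. A monomial with an infinite exponent is read as
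zero. For $\ua\in G$ and $I\subset I_0$ consider the ideals
$$
J^{+I}(\ua)=\{g\in\OO:\ \vv(g)\ge\ua,\ \ v_i(g)>a_i
\mbox{ for } i\in I\},\qquad J^+(\ua)=J^{+I_0}(\ua).
$$
The quotient $J^{+I}(\ua)/J^+(\ua)$ is annihilated by $\m$, so it has
finite dimension.

\begin{definition}
(\cite{CDGH}) The Poincar\'e series of the collection $\{v_i\}$ is
$$
P(\tt)=\sum_{\ua\in G}\ \sum_{I\subset I_0}(-1)^{\#I}
\dim\left(J^{+I}(\ua)/J^+(\ua)\right)\tt^{\,\ua}.
$$
\end{definition}

In \cite{CDGH} the sum is taken over $S$. This makes no difference:

\begin{proposition}\label{support}
Every exponent occurring in $P(\tt)$ has the form $\vv(g)$,
$g\in\OO$. The constant term is $1$, and all other exponents are
$\ge\ee$.
\end{proposition}

\begin{proof}
If $\ua$ is not of this form, the vector space $J^{+\emptyset}(\ua)$
is the union of its subspaces $J^{+\{i\}}(\ua)$, and so equals one of
them. For this $i$ the terms with indices $I$ and $I\cup\{i\}$
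cancel. Finally, $J^{+\emptyset}(0)=\OO$ and $J^{+I}(0)=\m$ for
$I\ne\emptyset$.
\end{proof}

\begin{example}
Let $v_1(g)$ and $v_2(g)$ be the orders of $g(x,0)$ and $g(0,y)$. For
$\ua\ge(1,1)$ one has
$J^{+\emptyset}(\ua)=\langle x^{a_1},xy,y^{a_2}\rangle$, and the
coefficient at $\tt^{\,\ua}$ is $2-1-1+0=0$. Thus $P=1$ for two
smooth transversal curves.
\end{example}

\section{Valuations and infinitely near points}

This section recalls standard material; see \cite{ZS}, \cite{spiv},
\cite[Chapter~8]{casas}.

Let $E$ be the exceptional line of the blowing-up of the origin, let
$v$ be a valuation and let $e=v(\m)$. If all non-zero linear forms
have the value $e$, then $v=e\cdot\ord$, where $\ord$ is the
multiplicity at the origin. (Indeed, an initial form is a product of
linear ones.) Otherwise exactly one linear form, up to a scalar, has
a greater value. The corresponding point $q\in E$ is the {\em centre}
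of $v$ on $E$.

In the second case $v$ lifts to the ring $\OO_q$ of germs at $q$. To
see this, choose coordinates with $v(x)=e$ and put $z=y/x$. The rule
$v(g/x^n)=v(g)-ne$ extends $v$, with non-negative values, to $\OO[z]$
and to its localization $A$ at $q$. By the preparation theorem, each
element of $\OO_q$ is a unit times an element of $A$, and we give
units the value $0$. The rings $A$ and $\OO_q$ have the same
completion, so $K\OO_q\cap A=K$ for every ideal $K\subset A$. Applied
to ideals with one and with two generators, this shows that the
extension is well defined and is a valuation.

Repeating the construction, one gets the {\em sequence of centres}
$\sigma_0=0,\sigma_1,\sigma_2,\ldots$ of $v$. It stops at $\sigma_j$
if $v$ is a multiple of $\ord$ at that point.

For an infinitely near point $\sigma$ (the origin included),
$E_\sigma$ denotes the component created by blowing up $\sigma$, and
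also its strict transforms. The points of the newly created
$E_\sigma$ are the {\em successors} of $\sigma$. A point
$\sigma\ne0$ is {\em free} if it lies on one exceptional component
and {\em satellite} if it lies on two. Each component through
$\sigma$ gives exactly one satellite successor of $\sigma$. A {\em
chain} is a sequence of points which starts at the origin and in
which each point is a successor of the previous one.

For a branch $C$, possibly formal, let $v_C(g)$ be the order of $g$
in a uniformizing parameter of $C$. Up to equivalence, the valuations
are the following ones (the labels are those of \cite{CDGH}).
\begin{itemize}
\item The sequence of centres is finite. Then $v$ is divisorial.
\item It is infinite, with finitely many satellite points. Then it
consists of the infinitely near points of a branch $C$. Either
$v=v_C$ (type I.1 if $C$ is analytic, I.2 if not), or $C=\{f=0\}$ is
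analytic and $v=w_C$ (type II.1). Here
$w_C(f^kg')=(k,v_C(g'))$ for $g'\notin\langle f\rangle$, and $\Z^2$
is ordered lexicographically.
\item It has infinitely many free and infinitely many satellite
points (type I.3).
\item It is infinite, with finitely many free points. The type is
II.2 if all the centres after some $\sigma_l$ lie on $E_{\sigma_l}$,
and I.4 otherwise.
\end{itemize}
A valuation of type II.2 has values in the lexicographically ordered
$\Z^2$, and its first component is divisorial. The remaining types,
except II.1, are real valued. Hence, {\em unless $v$ is of type II.1,
every finite value of $v$ is less than some multiple of $v(\m)$}.

The {\em minimal resolution} of a collection is obtained by blowing
up all the centres of its valuations, except that a sequence of type
II.2 is used only up to the point $\sigma_{l+1}$. It may have
infinitely many components. A {\em resolution} is obtained from the
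minimal one by finitely many further blowing-ups at points of the
exceptional divisor.

\section{Poincar\'e series in terms of a resolution}

Take a resolution of the collection $\{v_i\}$ and let $\Gamma$ be the
set of points blown up in it. For $\sigma\in\Gamma$, let
$E_\sigma^\circ$ be the complement in $E_\sigma$ of the other
components. A smooth germ transversal to $E_\sigma$ at a point of
$E^\circ_\sigma$ projects to a branch $\{g_\sigma=0\}$ at the origin,
called a {\em curvette}. Put $\mm^\sigma=\vv(g_\sigma)$. Let
$v_1,\ldots,v_r$ be the valuations of type II.1 in the collection.
They correspond to distinct branches $C_i=\{f_i=0\}$.

\begin{theorem}[\cite{CDGH}]\label{main}
One has
\begin{equation}\label{formula}
P(\tt)=\prod_{\sigma\in\Gamma}
(1-\tt^{\,\mm^\sigma})^{-\chi(E^\circ_\sigma)}\cdot
\prod_{i=1}^r(1-\tt^{\,\vv(f_i)})^{-1},
\end{equation}
where $\tt^{\,\vv(f_i)}=t_i^{(1,0)}\prod_{j\ne i}t_j^{v_j(f_i)}$.
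\end{theorem}

We first blow up the origin only. Let $Q\subset E$ be a finite set
containing the centres on $E$ of the valuations $v_i$. For $q\in Q$,
let $I_q$ be the set, possibly empty, of indices of the valuations
with the centre $q$. Let $v_E(h)$ be the order at $q$ of the
restriction of $h\in\OO_q$ to $E$. We denote by $P_q(u,\tt)$ the
Poincar\'e series of the collection on $\OO_q$ formed by the curve
valuation $v_E$, with the variable $u$, and the valuations $v_i$,
$i\in I_q$, with the variables $t_i$.

Choose coordinates so that the direction $\{x=0\}$ is not in $Q$.
Then $\vv(x)=\ee$, and a point $q\in Q$ is given by $z=c_q$, where
$z=y/x$. Let $h\in\OO_q$ have finite $n=v_E(h)$. Up to a unit, $h$ is
a Weierstrass polynomial of degree $n$ in $z-c_q$ over $\C\{x\}$.
Multiplying this polynomial by $x^n$, we get a germ $h^\flat\in\OO$
with the initial form $(y-c_qx)^n$ and the strict transform
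$\{h=0\}$. Therefore
\begin{equation}\label{flat}
v_i(h^\flat)=ne_i+v_i(h)\ \mbox{ for } i\in I_q,\qquad
v_i(h^\flat)=ne_i\ \mbox{ for } i\notin I_q.
\end{equation}
So the substitution $u=\tt^{\,\ee}$ turns the monomial of values of
$h$ into that of $h^\flat$. Only finitely many monomials are sent to
a given $\tt^{\,\ua}$, because the decreasing sequence $a_1-ne_1$ has
finitely many terms in any well ordered set. By
Proposition~\ref{support}, $P_q(\tt^{\,\ee},\tt)$ is thus a well
defined element of $\Z[[S]]$.

\begin{proposition}\label{blow}
For any collection of valuations, repetitions being allowed,
$$
P(\tt)=(1-\tt^{\,\ee})^{\#Q-2}\prod_{q\in Q}P_q(\tt^{\,\ee},\tt).
$$
\end{proposition}

\begin{proof}
For an ideal $J\subset\OO$, let $\ini_nJ$ be the space of homogeneous
parts of degree $n$ of the elements of $J\cap\m^n$. The powers of
$\m$ induce a filtration on $J^{+I}(\ua)/J^+(\ua)$ which is separated
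by Krull's theorem. Hence
$$
\dim J^{+I}(\ua)/J^+(\ua)=\sum_{n\ge0}
\left(\dim\ini_nJ^{+I}(\ua)-\dim\ini_nJ^+(\ua)\right).
$$
The subtracted terms do not depend on $I$ and vanish in the
alternating sum. So $P(\tt)=F(\tt^{\,\ee},\tt)$, where
$$
F(u,\tt)=\sum_{\ub\in G}\tt^{\,\ub}\sum_{I\subset I_0}(-1)^{\#I}
\sum_{n\ge0}u^n\dim\ini_nJ^{+I}(n\ee+\ub).
$$

Assume first that no $v_i$ is a multiple of $\ord$, so that $I_0$ is
the disjoint union of the sets $I_q$. Fix $\ub$ and $I$. Let
$K_q\subset\OO_q$ be the ideal defined by the inequalities
$v_i(h)\ge b_i$, $i\in I_q$, taken strict for $i\in I$. Let
$N_q\le+\infty$ be the minimum of $v_E$ on $K_q$. A germ $g\in\m^n$
lies in $J^{+I}(n\ee+\ub)$ if and only if $g/x^n\in K_q$ for all $q$.
We claim that
\begin{equation}\label{forms}
\ini_nJ^{+I}(n\ee+\ub)=\Big\{\mbox{forms of degree $n$ divisible by }
\prod_{q\in Q}(y-c_qx)^{N_q}\Big\},
\end{equation}
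the right hand side being zero if some $N_q$ is infinite.

If $\varphi$ is the part of degree $n$ of $g$, then $g/x^n$ restricts
to $\varphi(1,z)$ on $E$. This gives the inclusion $\subset$.
Conversely, take $h_q\in K_q$ with $v_E(h_q)=N_q$ and any form $\psi$
of degree $n-\sum N_q$. For $g=\psi\prod h_q^\flat$, the germ $g/x^n$
is a multiple of $h_q$ in each $\OO_q$, and the part of degree $n$ of
$g$ is $\psi\prod(y-c_qx)^{N_q}$. This proves (\ref{forms}).

The space (\ref{forms}) has dimension $\max\{0,\,n+1-\sum N_q\}$. So
the sum over $n$ in $F$ is $(1-u)^{-2}\prod_q u^{N_q}$. Since $N_q$
depends only on $\ub_q=(b_i)_{i\in I_q}$ and on $I\cap I_q$, the
whole sum factors:
$$
F=(1-u)^{-2}\prod_{q\in Q}\Phi_q,\qquad
\Phi_q=\sum_{\ub_q}\tt^{\,\ub_q}\sum_{I\subset I_q}(-1)^{\#I}u^{N_q}.
$$
In the coefficient of $P_q$ at $u^n\tt^{\,\ub_q}$, pair each
$I\subset I_q$ with the set obtained by adding to it the index of
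$v_E$. The pair contributes $(-1)^{\#I}$ times the dimension of
$$
\{h\in K_q: v_E(h)\ge n\}\,/\,\{h\in K_q: v_E(h)>n\}.
$$
The restriction of $K_q$ to $E$ is generated by $(z-c_q)^{N_q}$, so
this dimension is $1$ for $n\ge N_q$ and $0$ otherwise. Hence
$P_q=\Phi_q/(1-u)$ and $F=(1-u)^{\#Q-2}\prod P_q$, as required.

Finally, suppose that some $v_i$ equals $e_i\cdot\ord$. On germs of
multiplicity $n$, the condition imposed by $v_i$ in
$J^{+I}(n\ee+\ub)$ reads $b_i\le0$ if $i\notin I$, and $b_i<0$ if
$i\in I$. The terms with $b_i\ne0$ therefore cancel, and such a
valuation contributes the factor $1$ to $F$.
\end{proof}

\begin{examples}
For $s$ distinct lines all the series $P_q$ are equal to $1$, and so
$P=(1-t_1\cdots t_s)^{s-2}$. Two smooth branches with simple tangency
become, together with $E$, three pairwise transversal smooth branches.
This gives $P=(1-t_1^2t_2^2)/(1-t_1t_2)=1+t_1t_2$. An ordinary cusp
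has $e=2$ and becomes a smooth branch simply tangent to $E$. This
gives $P=(1+t^3)/(1-t^2)$.
\end{examples}

\begin{proof}[Proof of Theorem~\ref{main}]
Call a set $\Lambda$ of infinitely near points {\em admissible} if
\begin{itemize}
\item[(a)] it contains all the centres of the $v_i$ and, with each
point, its predecessor and its satellite successors;
\item[(b)] each $\sigma\in\Lambda$ has a finite number $k_\sigma$ of
successors in $\Lambda$;
\item[(c)] each infinite chain in $\Lambda$ with finitely many
satellite points is the sequence of centres of some $v_i$.
\end{itemize}
For $\sigma\in\Lambda$, define $\mm^\sigma$ by a curvette at a point
of $E_\sigma$ which is not in $\Lambda$. We shall prove that, for any
admissible $\Lambda$,
\begin{equation}\label{tree}
P(\tt)=\prod_{\sigma\in\Lambda}(1-\tt^{\,\mm^\sigma})^{k_\sigma-2}
\cdot\prod_{i=1}^r(1-\tt^{\,\vv(f_i)})^{-1}.
\end{equation}
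To get (\ref{formula}), take for $\Lambda$ the closure of $\Gamma$
under passing to satellite successors. All but finitely many of its
free points are centres, so it is admissible. For $\sigma\in\Gamma$,
the curve $E_\sigma^\circ$ is a projective line without the
$k_\sigma$ successors, so $k_\sigma-2=-\chi(E^\circ_\sigma)$. For
$\sigma\notin\Gamma$ one has $k_\sigma=2$.

\smallskip
{\em Iteration.} At a point $\sigma\in\Lambda$ consider the
collection $V_\sigma$ formed by those $v_i$ which have $\sigma$ as a
centre and by the curve valuations of the exceptional components
through $\sigma$. Apply Proposition~\ref{blow} to $V_\sigma$, with
$Q$ the set of successors of $\sigma$ in $\Lambda$. The collection
which appears at $\tau\in Q$ is $V_\tau$. Let $Z_\sigma(\tt)$ be the
Poincar\'e series of $V_\sigma$ after all the substitutions leading
from $\sigma$ down to the origin. In particular $Z_0=P$.

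The strict transform at $\sigma$ of the curvette $\{g_\sigma=0\}$ is
a smooth curve whose direction is not in $Q$. So each valuation of
$V_\sigma$ has the same value on its equation as on the maximal ideal
$\m_\sigma$. By repeated use of (\ref{flat}), the substitutions turn
the monomial of these values into $\tt^{\,\mm^\sigma}$. Thus
$\mm^\sigma$ does not depend on the curvette, and the variable
attached to $E_\sigma$ becomes $\tt^{\,\mm^\sigma}$. Put
$e_i^\sigma=v_i(\m_\sigma)$ if $\sigma$ is a centre of $v_i$, and
$e_i^\sigma=0$ otherwise. We obtain
\begin{align}
\mm^\sigma&=\ee^{\,\sigma}+\sum_{\rho:\ \sigma\in E_\rho}\mm^\rho,
\label{m}\\
Z_\sigma&=(1-\tt^{\,\mm^\sigma})^{k_\sigma-2}\prod_\tau Z_\tau,
\label{Z}\\
Z_\sigma&=1+(\mbox{terms with exponents}\ge\mm^\sigma),
\label{low}
\end{align}
where $\tau$ runs over the successors of $\sigma$ in $\Lambda$. Here
(\ref{m}) holds because the curve valuation of a component has the
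value $1$ on $\m_\sigma$, while (\ref{Z}) and (\ref{low}) are
Propositions~\ref{blow} and~\ref{support}.

\smallskip
{\em The case $r=0$.} Fix $\ua\in S$ and let
$T=\{\sigma\in\Lambda:\mm^\sigma\le\ua\}$. By (\ref{m}), $\mm^\sigma$
does not decrease along a chain, and it grows by at least $\ee$ at
each satellite point. If $T$ were infinite, it would contain an
infinite chain, by (b) and K\"onig's lemma. This chain has finitely
many satellite points, because $ne_1>a_1$ for large $n$. By (c) it is
the sequence of centres of some $v_i=v_C$. But then $m_i^\sigma$
grows by $e_i^\sigma\ge1$ at every step and is unbounded. So $T$ is
finite, and the product in (\ref{tree}) is defined.

Applying (\ref{Z}) at all the points of $T$, we get
$$
P=\prod_{\sigma\in T}(1-\tt^{\,\mm^\sigma})^{k_\sigma-2}\cdot
\prod_\tau Z_\tau
$$
with finitely many points $\tau\notin T$. By (\ref{low}) the series
$Z_\tau$ do not affect the coefficient at $\tt^{\,\ua}$. Neither do
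the factors of (\ref{tree}) with $\sigma\notin T$. This proves
(\ref{tree}) for $r=0$, repeated valuations being allowed.

\smallskip
{\em Induction on $r$.} Let $v_1=w_C$, $C=\{f=0\}$. Replace $w_C$ by
$v_C$, identifying $c\in\Z$ with $(0,c)$, and mark the objects of the
new collection by a tilde. The set $\Lambda$ stays admissible. The
vectors $\mm^\sigma$ and $\vv(f_i)$, $i\ge2$, do not change. For
$k\ge0$, the inequality $w_C(g)\ge(k,c)$ means that $g=f^kg'$ with
$c\le v_C(g')\le+\infty$, and similarly for the strict inequality. So,
if $\vv(f)$ is finite and $a_1=(k,c)$,
$$
J^{+I}(\ua)=f^k\cdot\widetilde J^{+I}(\ua-k\vv(f))\quad
\mbox{ for all } I.
$$
Hence $P=\sum_{k\ge0}\tt^{\,k\vv(f)}\widetilde P
=(1-\tt^{\,\vv(f)})^{-1}\widetilde P$. If $\vv(f)$ has an infinite
component, only $k=0$ contributes by Proposition~\ref{support}, and
the same equality holds with $\tt^{\,\vv(f)}=0$.
\end{proof}

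\section{Poincar\'e series determines the minimal resolution}

\begin{theorem}[\cite{CDGH}]\label{inverse}
For a collection without valuations of types I.1 and I.2, the
following data can be recovered from $P(\tt)$: the type of each
valuation, the dual graph of the minimal resolution with the partial
order of its vertices given by the blowing-ups, and the vertex or the
sequence of vertices belonging to each valuation.
\end{theorem}

\begin{proof}
For each collection below, $\Lambda$ is the smallest admissible set.
All its free points are centres.

\smallskip
{\em Projection.} We show that, for $s\ge2$, putting $t_s=1$ in $P$
gives the series of $v_1,\ldots,v_{s-1}$. If $v_s$ is not of type
II.1, then $\Lambda$ is admissible for the smaller collection too,
and the two products (\ref{tree}) agree factor by factor.

Let $v_s=w_C$, $C=\{f=0\}$ (we no longer list the valuations of type
II.1 first). Take a centre $\sigma$ of $v_s$ so far out that it is
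not a centre of another $v_i$, the strict transform of $C$ is smooth
at it, and it and all later centres are free. Every point of
$\Lambda$ from $\sigma$ on has two successors in $\Lambda$. Remove
the next centre of $v_s$ and all the points above it. The remaining
set is admissible for the smaller collection, and its product has one
new factor, $(1-\tt^{\,\mm^\sigma})^{-1}$. As $C$ is now a curvette
for $\sigma$, this factor is $(1-\tt^{\,\vv(f)})^{-1}$ at $t_s=1$.
Again the two products agree.

In both cases the product for the smaller collection is defined, so
putting $t_s=1$ collects only finitely many terms at each monomial.
Thus we know the series of each valuation and of each pair.

\smallskip
{\em Two consequences of {\rm(\ref{Z})}.} A successor
$\tau\in\Lambda$ of $\sigma$ is a centre or a satellite point. So
$\mm^\tau\ge\mm^\sigma$ and $\mm^\tau\ne\mm^\sigma$ by (\ref{m}). Now
(\ref{Z}) and (\ref{low}) show that
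\begin{equation}\label{coef}
\mbox{the coefficient of $Z_\sigma$ at $\tt^{\,\mm^\sigma}$ is }
2-k_\sigma .
\end{equation}
If $\tau$ is not a centre, then $Z_\tau=1$ by the Example in
Section~1. So if exactly one successor $\tau$ of $\sigma$ is a
centre, then
\begin{equation}\label{next}
Z_\tau=(1-\tt^{\,\mm^\sigma})^{2-k_\sigma}Z_\sigma .
\end{equation}

\smallskip
{\em One valuation.} Let $\sigma_0,\sigma_1,\ldots$ be the centres of
$v$ and put $\eps_j=v(\m_{\sigma_j})$. If $\sigma_j$ lies on
$E_{\sigma_l}$, then a local equation of this component at $\sigma_j$
has the value
\begin{equation}\label{prox}
\eps_l-(\eps_{l+1}+\ldots+\eps_{j-1}),
\end{equation}
since each blowing-up divides the equation by a generic linear form.
The centre $\sigma_{j+1}$ exists and lies on $E_{\sigma_l}$ exactly
when this value exceeds $\eps_j$. Hence $\eps_0,\ldots,\eps_j$
determine the components through $\sigma_0,\ldots,\sigma_j$ and, by
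(\ref{m}), the exponent $m^{\sigma_j}$. They also tell whether there
is a satellite centre $\sigma_{j+1}$, and which point it is.

We recover $\eps_j$ and $Z_{\sigma_j}$ by induction. To start,
$Z_{\sigma_0}=P$, and $\eps_0$ is the least positive exponent of $P$,
because for $s=1$ every finite value occurs as an exponent. Suppose
we have reached $\sigma=\sigma_j$. Then (\ref{coef}) gives
$k_\sigma$. Subtracting the number of components through $\sigma$, we
learn whether $\sigma$ has a free successor in $\Lambda$. So we know
whether the sequence stops at $\sigma$ or continues with a satellite
or a free point $\tau=\sigma_{j+1}$. If it continues, (\ref{next})
gives $Z_\tau$.

If $\tau$ is satellite, then $\eps_{j+1}$ is the smaller of the
values (\ref{prox}) of the two components through $\tau$. If $\tau$
is free, then $m^\tau=m^\sigma+\eps_{j+1}$ and $\eps_{j+1}\le\eps_j$.
When this inequality is strict, the next centre lies on $E_\sigma$.
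Then $k_\tau=1$, and $t^{m^\tau}$ occurs in $Z_\tau$ by (\ref{coef}).
In view of (\ref{low}), whether or not the inequality is strict,
$m^\tau$ is the least among $m^\sigma+\eps_j$ and the positive
exponents of $Z_\tau$. This determines $\eps_{j+1}$.

\smallskip
{\em Two valuations.} The sequences $(\eps_j)$ of both are known, and
we have to find how many centres they share. Suppose that
$\sigma_0,\ldots,\sigma_j=\sigma$ are common and that the series
$Z_\sigma$ of the pair is known. We know $\mm^\sigma$ from (\ref{m}).
So (\ref{coef}) gives the number of free successors of $\sigma$ in
$\Lambda$. For each of the two valuations we know whether the next
centre is absent, is a specified satellite point, or is free. This
decides whether the next centres coincide, unless both are free. In
that case they coincide exactly when $\sigma$ has only one free
successor in $\Lambda$. If they coincide, (\ref{next}) lets us
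continue.

\smallskip
We have recovered the tree of all the centres, the chain of each
valuation in it, and the components passing through each point. By
the list in Section~2, these data give the types (I.1 and I.2 being
excluded) and the partially ordered set $\Gamma$ of points blown up
in the minimal resolution. They give the dual graph as well. For
$\sigma<\tau$ in $\Gamma$, the components $E_\sigma$ and $E_\tau$
meet if and only if $\tau$ lies on $E_\sigma$ and the corresponding
satellite successor of $\tau$ is not in $\Gamma$. Components of
incomparable points do not meet.
\end{proof}

\end{document}
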